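\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\meV}{\,\mathrm{meV}}
\newcommand{\rmix}{\rho_{\rm mix}}

\begin{document}

\title{Cut-off independent dark energy from the CP phase of neutrino mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the cut-off independent part of the vacuum energy of mixed
Dirac neutrinos. It vanishes for two flavors. For three flavors it has
$w=-1$, and no choice of quantum state enhances it over macroscopic
times. For normal mass ordering it is proportional to $\sin^2\delta$
and, measured from its minimum, it equals the observed dark energy
density for oscillation parameters allowed by the data.
\end{abstract}

\maketitle

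The vacuum of mixed neutrino fields has been proposed as the source of
dark energy \cite{early,source}. Using the flavor vacuum of
Ref.~\cite{BV95}, Blasone, Capolupo, Capozziello and Vitiello
\cite{source} obtained the observed density for two light flavors. Their
expression contains a momentum cut-off, and its equation of state $w=-1$
is reached by omitting the derivative terms of the energy-momentum
tensor. With three generations it misses the observed value by about
five orders of magnitude, and the exclusion of the heaviest neutrino was
left as an open problem. The three-flavor treatments \cite{three} also
depend on the cut-off, and later calculations assign to the fermionic
flavor vacuum a vanishing pressure \cite{dust}. Here we identify the
part of the vacuum energy of mixing that does not depend on the cut-off,
and compute it exactly. For three flavors with normal ordering it is
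\be\label{main}
\rmix=-p_{\rm mix}=\frac{(\Delta m^2_{21})^2}{32\pi^2}\,
\sin^2 2\theta_{12}\,\sin^2\delta\;\kappa L\,.
\ee
At the measured parameters $0.96<\kappa<1$, and $L$ is a logarithmic
function of mass ratios, close to $3.5$ when the lightest mass vanishes.
Numerically, $\rmix\approx 5\times10^{-47}\sin^2\delta\;{\rm GeV}^4$ in
that case. We also prove a bound, valid in all states, which shows that
neither the flavor vacuum nor any other condensate adds to
Eq.~(\ref{main}) a lasting source of acceleration. Our formula therefore
replaces that of Ref.~\cite{source}. As in that work, the fields are
free and a zero of energy has to be assumed; we specify it below.

The idea of storing dark energy in a phase of the neutrino mass matrix
comes from pseudo-Goldstone models \cite{schizon,BHOS}. Special mass
matrices with a finite one-loop potential are known \cite{schizon,loop}.
Closest to the present work are Ref.~\cite{BHOS}, which uses light
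right-handed Majorana masses, and Ref.~\cite{GHS}, which uses a phase of
a Dirac mass matrix. In both the potential depends on a cut-off.
Recently, Bittar and Wagner \cite{BW} related the height of an axion
potential to the oscillation parameters, given a protected flavor
direction, the lightest mass and two Majorana phases. What we add is a
necessary and sufficient condition for cut-off independence, and the
resulting value of the energy at the physical point. This value involves
only the three masses and the mixing matrix.

We consider $N$ Dirac fields with mass term
$\bar\nu_{L}M\nu_{R}+{\rm h.c.}$, in the basis where the charged leptons
have definite masses. Rotations of $\nu_R$ are unobservable, so the
physical information is contained in the positive semidefinite matrix
\be
H=MM^\dagger=U\,{\rm diag}(x_1,\dots,x_N)\,U^\dagger\,,\qquad x_i=m_i^2\,,
\ee
where $U$ is the mixing matrix. The weak interactions distinguish the
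flavors $\alpha=e,\mu,\dots$ through the charged lepton masses. There is
thus no reason for the short-distance physics represented by a cut-off
to treat the flavors equally. Accordingly, we regularize by
$M\to F(s)M$, where $s$ is the squared Euclidean momentum,
$F={\rm diag}(F_\alpha)$, $0\le F_\alpha\le1$, and $F_\alpha(s)=0$ at
large $s$. Up to a term independent of $M$, the fermion determinant
gives the vacuum energy density \cite{CW}
\be\label{reg}
\rho_F(H)=-2\int\frac{d^4p}{(2\pi)^4}\ln\det\Big(1+\frac{FHF}{p^2}\Big)
=-\frac1{8\pi^2}\int_0^\infty ds\,s\,\ln\det\Big(1+\frac{FHF}{s}\Big).
\ee
The cut-off is removed along any sequence with $F_\alpha(s)\to1$ for all
$\alpha$ and $s$. Since Eq.~(\ref{reg}) then diverges, only differences
can be meaningful. We call two positive semidefinite matrices $H$ and
$H'$ comparable if $\rho_F(H)-\rho_F(H')$ has the same finite limit
along all such sequences. We claim that {\it $H$ and $H'$ are comparable
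if and only if}
\be\label{crit}
|H_{\alpha\beta}|=|H'_{\alpha\beta}|\qquad\text{for all }\alpha,\beta\,.
\ee

Both directions follow from the inequalities
\be\label{log}
0\le\ln(1+a)\le a\,,\qquad
0\le\ln(1+a)-a+\tfrac12a^2\le\tfrac13a^3\qquad(a\ge0),
\ee
applied to eigenvalues. Suppose that Eq.~(\ref{crit}) holds. Then
$\Tr FHF=\sum_\alpha F_\alpha^2H_{\alpha\alpha}$ and
$\Tr(FHF)^2=\sum_{\alpha\beta}F_\alpha^2F_\beta^2|H_{\alpha\beta}|^2$
are unchanged by $H\to H'$. The difference of the two integrands in
Eq.~(\ref{reg}) is therefore bounded in modulus by
$\min\{\Tr H,(\Tr H)^3/3s^2\}$, whatever $F$ is. This function is
integrable, and dominated convergence gives the limit
\be\label{diff}
\rho(H,H')=\frac1{8\pi^2}\int_0^\infty ds\,s\,
\ln\frac{\det(s+H')}{\det(s+H)}
=\frac1{16\pi^2}\sum_i\big(y_i^2\ln y_i-x_i^2\ln x_i\big)\,,
\ee
where $y_i$ are the eigenvalues of $H'$. In the last step we used that
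$\int_0^Rds\,s\ln(s+x)$ equals $\frac12x^2\ln x$ plus a quadratic
polynomial in $x$, up to $O(1/R)$. The polynomial cancels because
\be\label{pauli}
\sum_ix_i=\sum_iy_i\,,\qquad\sum_ix_i^2=\sum_iy_i^2\,.
\ee
These are sum rules of the type introduced by Pauli \cite{Pauli}.

Conversely, fix a set $S$ of flavors. Compare the sharp cut-off $s<K^2$
for all flavors with the one in which $K$ is replaced by $2K$ for the
flavors in $S$. By Eq.~(\ref{log}), the two values of
$\rho_F(H)-\rho_F(H')$ differ by
\be
-\frac{3K^2}{8\pi^2}\sum_{\alpha\in S}
\big(H_{\alpha\alpha}-H'_{\alpha\alpha}\big)
+\frac{\ln2}{8\pi^2}\sum_{\alpha,\beta\in S}
\big(|H_{\alpha\beta}|^2-|H'_{\alpha\beta}|^2\big)+O(K^{-2})\,.
\ee
For comparable matrices this tends to zero, so both sums vanish. Taking
sets $S$ with one and with two elements gives Eq.~(\ref{crit}).

The cancellation is not peculiar to the regulator (\ref{reg}). Up to
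fourth order in $M$, the polynomials invariant under rotations of
$\nu_R$ and rephasings of the flavors are spanned by $1$,
$H_{\alpha\alpha}$, $H_{\alpha\alpha}H_{\beta\beta}$ and
$|H_{\alpha\beta}|^2$. Every counterterm of this kind has the same value
on comparable matrices.

The matrices comparable with $H$ form a compact set, on which
Eq.~(\ref{diff}) is continuous. We measure the energy from the lowest
point of this set and define
\be\label{def}
\rmix=\max_{H'}\rho(H,H')\ \ge0\,.
\ee
This is the largest energy that can be released by a change of the mass
matrix with a result independent of the cut-off. It vanishes when $H$ is
diagonal, so it is an effect of mixing. For $N=2$, matrices obeying
Eq.~(\ref{crit}) differ by a rephasing and have the same spectrum. Hence
{\it $\rmix=0$ for two flavors}, for all masses and mixing angles.

For $N=3$ one phase survives the rephasings. It is the argument $\Phi$
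of
\be
P=H_{e\mu}H_{\mu\tau}H_{\tau e}=|P|\,e^{i\Phi}\,.
\ee
The characteristic polynomial is
\be\label{char}
\chi(s)=\det(s+H)=\prod_\alpha(s+H_{\alpha\alpha})
-\sum_{\rm cyclic}(s+H_{\alpha\alpha})|H_{\beta\gamma}|^2
+2|P|\cos\Phi\,.
\ee
At fixed moduli it is largest at $\Phi=0$, for all $s$ simultaneously.
Let $H_0$ be the real matrix with entries $|H_{\alpha\beta}|$. Then
\be\label{D}
\det(s+H_0)=\chi(s)+D\,,\qquad D=2\big(|P|-\re P\big)\ge0\,.
\ee
The principal minors of $H_0$ of order one and two are those of $H$, and
$\det H_0\ge\det H$. Thus $H_0$ is positive semidefinite, and it attains
the maximum in Eq.~(\ref{def}). {\it For three flavors with arbitrary
masses and mixing matrix} we obtain
\be\label{exact}
\rmix=\frac1{8\pi^2}\int_0^\infty ds\,s\,
\ln\Big[1+\frac{D}{(s+m_1^2)(s+m_2^2)(s+m_3^2)}\Big]\,.
\ee
Its closed form is Eq.~(\ref{diff}), where from now on $y_i$ are the
roots of $\prod_i(y-x_i)=D$.

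To find the equation of state we use a cut-off $K$ on the spatial
momenta, as in Ref.~\cite{source}, and keep all terms. Let
$\omega_{k,i}=\sqrt{k^2+x_i}$ and $\omega^0_{k,i}=\sqrt{k^2+y_i}$. The
energy density and the pressure of the ground state of $H$, relative to
that of $H_0$, are
\be
\rho_K=-\frac1{\pi^2}\sum_i\int_0^Kdk\,k^2
\big(\omega_{k,i}-\omega^0_{k,i}\big)\,,\qquad
p_K=-\frac1{3\pi^2}\sum_i\int_0^Kdk\,k^4
\Big(\frac1{\omega_{k,i}}-\frac1{\omega^0_{k,i}}\Big)\,.
\ee
The integral $\int_0^Kdk\,k^2\sqrt{k^2+x}$ equals $\frac1{16}x^2\ln x$
plus a quadratic polynomial in $x$, up to $O(K^{-2})$. Therefore
$\rho_K\to\rmix$. Moreover $3k^2\omega+k^4/\omega=d(k^3\omega)/dk$, and
Eq.~(\ref{D}) implies $\sum_i(y_i^3-x_i^3)=3D$. It follows that
\be
\rho_K+p_K=-\frac{K^3}{3\pi^2}\sum_i\big(\omega_{K,i}-\omega^0_{K,i}\big)
=\frac{D}{16\pi^2K^2}+O(K^{-4})\,.
\ee
When the cut-off is removed, $T^{\rm mix}_{\mu\nu}=\rmix\,\eta_{\mu\nu}$
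exactly. Taking the trace shows that $4\rmix$ is the difference between
the scalar condensates $\sum_im_i\langle\bar\nu_i\nu_i\rangle$ of the
two ground states.

The effect of curvature can be computed in de Sitter space with Hubble
rate $h$. In the Bunch--Davies state, a Dirac field of squared mass $x$
has $w=-1$ and energy density
$-x(x+h^2)\,\re\psi(1+i\sqrt x/h)/8\pi^2$, where $\psi$ is the digamma
function, plus a quadratic polynomial in $x$ \cite{dS}. We use here a
mass-independent subtraction scale, so that the polynomial is common to
all fields and cancels by Eq.~(\ref{pauli}). The function
$\re\psi(1+iz)$ is continuous for $z\ge0$ and equals
$\ln z+1/(12z^2)+O(z^{-4})$ at large $z$. Hence, uniformly in the
masses,
\be
\rmix(h)=\rmix+\frac{h^2}{16\pi^2}\sum_i\big(y_i\ln y_i-x_i\ln x_i\big)
+O(h^4)\,.
\ee
For $h\sim10^{-30}\meV$ the correction is negligible, and we return to
Minkowski space.

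Next we ask whether a different state, such as the flavor vacuum, can
supply more dark energy. The source of acceleration is
$\rho_{\rm eff}=-(\rho+3p)/2$, where $p$ is the mean of the three
pressures. For a cosmological constant $\rho_{\rm eff}=\rho$. We bound
$\rho_{\rm eff}$ by adapting the method used for the Dirac energy
density in Refs.~\cite{QEI}. For the massive scalar field, the known
bounds on this combination depend on the state \cite{FK}; ours does not.
We allow any state, homogeneous or not, whose two-point functions are
smooth after normal ordering with respect to the mass vacuum. This
includes all Hadamard states. It also includes the flavor vacuum with
the condensate restricted to $|{\bf k}|<K$, for any $K$.

Take one mass field $\nu$, of mass $m$, at a fixed point of space. Work
in the Dirac representation, $\gamma^0={\rm diag}(\sigma_A)$ with
$\sigma_A=1,1,-1,-1$. The trace of the energy-momentum tensor is
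$m\bar\nu\nu$, so the normal ordered value of $(\rho+3p)/2$ is
\be
{\cal E}(t)=\frac12\sum_A\big\langle:\!i\nu_A^\dagger\dot\nu_A
-i\dot\nu_A^\dagger\nu_A-\sigma_Am\,\nu_A^\dagger\nu_A\!:\big\rangle\,.
\ee
Let $g(t)$ be real, smooth and of compact support, with $\int g^2dt=1$.
Put $\hat g(u)=\int dt\,g\,e^{iut}$ and
$B_A(\lambda)=\int dt\,g\,e^{i\lambda t}\nu_A$. The terms with $\dot g$
cancel when $g^2{\cal E}$ is written in terms of $g\nu_A$, and
Parseval's identity gives
\be\label{pars}
\int dt\,g^2{\cal E}=\sum_A\int\frac{d\lambda}{2\pi}
\Big(\lambda-\frac{\sigma_Am}2\Big)n_A(\lambda)\,,\qquad
n_A=\langle:\!B_A^\dagger B_A\!:\rangle\,.
\ee
The operators $B_A^\dagger B_A$ and $B_AB_A^\dagger$ are positive, and
their sum is a c-number. Hence
$-\langle B_A^\dagger B_A\rangle_0\le n_A\le\langle B_AB_A^\dagger\rangle_0$,
where the subscript denotes the mass vacuum. The plane wave expansion of
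$\nu$, with $\omega=\sqrt{k^2+m^2}$, turns this into
\be
-\int\frac{d^3k}{(2\pi)^3}\,\frac{\omega-\sigma_Am}{2\omega}\,
|\hat g(\lambda+\omega)|^2\ \le\ n_A(\lambda)\ \le\
\int\frac{d^3k}{(2\pi)^3}\,\frac{\omega+\sigma_Am}{2\omega}\,
|\hat g(\lambda-\omega)|^2\,.
\ee
In Eq.~(\ref{pars}) we use the lower bound for $\lambda>\sigma_Am/2$,
setting $u=\omega+\lambda$. We use the upper bound for
$\lambda<\sigma_Am/2$, setting $u=\omega-\lambda$. Since $|\hat g|$ is
even, the result is
\be
\int dt\,g^2{\cal E}\ge-\int\frac{du}{2\pi}\,|\hat g(u)|^2q(u)\,,\qquad
q(u)=2\sum_{\sigma=\pm1}\int\frac{d^3k}{(2\pi)^3}
\Big(1+\frac{\sigma m}\omega\Big)\Big(u-\omega+\frac{\sigma m}2\Big)_+,
\ee
with $(a)_+=\max(a,0)$. The Cauchy--Schwarz inequality gives
$\omega\ge m/2+\sqrt3k/2$. Thus $q$ vanishes for $u<0$, and for $u>0$
\be
q(u)\le4\int\frac{d^3k}{(2\pi)^3}\Big(u-\frac{\sqrt3}2k\Big)_+
=\frac{4u^4}{9\sqrt3\,\pi^2}\,.
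\ee
The energy-momentum tensor is a sum over the mass fields. Measured from
our zero of energy, $\rho_{\rm eff}=\rmix-\sum_i{\cal E}_i$. Using
$\int_0^\infty du\,u^4|\hat g|^2=\pi\int dt\,\ddot g^2$, we find that
{\it in every such state, and for all masses and mixings,}
\be\label{qsei}
\int dt\,g^2\rho_{\rm eff}\ \le\ \rmix
+\frac{2N}{9\sqrt3\,\pi^2}\int dt\,\ddot g^{\,2}\,.
\ee
The function $g=\sqrt{8/3T}\cos^2(\pi t/T)$ on $|t|\le T/2$ has
$\int\ddot g^2dt=16\pi^4/3T^4$. For $N=3$, a close smooth approximation
to it makes the last term of Eq.~(\ref{qsei}) smaller than $21/T^4$.
This is below $10^{-11}\meV^4$ already for $T=1$~ns, whereas the
observed dark energy density is \cite{Planck}
\be
\rho_\Lambda\simeq25.2\meV^4=2.52\times10^{-47}\,{\rm GeV}^4\,.
\ee
The ground state has $\rho_{\rm eff}=\rmix$ at all times. So $\rmix$ is
exactly the largest source of acceleration that the fields can sustain
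as $T\to\infty$. In particular, the two-flavor expression of
Ref.~\cite{source} does not survive as a source of acceleration when the
omitted terms are restored.

It remains to express Eq.~(\ref{exact}) through the oscillation
parameters. We use the standard parametrization of $U$, with
$s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. Put
$\Delta_{ij}=x_i-x_j$, $r=\Delta_{21}/\Delta_{31}$ and
$z_\alpha=U_{\alpha2}/U_{\alpha3}$, that is
\be\label{z}
z_e=\frac{s_{12}c_{13}e^{i\delta}}{s_{13}}\,,\qquad
z_\mu=\frac{c_{12}\cot\theta_{23}-s_{12}s_{13}e^{i\delta}}{c_{13}}\,,\qquad
z_\tau=-\frac{c_{12}\tan\theta_{23}+s_{12}s_{13}e^{i\delta}}{c_{13}}\,.
\ee
For $\alpha\ne\beta$, unitarity gives
$H_{\alpha\beta}=\Delta_{31}U_{\alpha3}U^*_{\beta3}(1+rz_\alpha z_\beta^*)$.
Therefore
\be\label{PQ}
P=\Delta_{31}^3\big(s_{13}c_{13}^2s_{23}c_{23}\big)^2Q\,,\qquad
Q=(1+rz_ez_\mu^*)(1+rz_\mu z_\tau^*)(1+rz_\tau z_e^*)\,.
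\ee
The imaginary part of $P$ is fixed by Jarlskog's identity
\cite{Jarlskog},
$|\im P|=|J\Delta_{21}\Delta_{31}\Delta_{32}|$, where
$J=s_{12}c_{12}s_{13}c_{13}^2s_{23}c_{23}\sin\delta$. For normal
ordering, $\Delta_{31}>0$, we get the exact relation
\be\label{DJ}
D=\frac{2(\im P)^2}{|P|+\re P}
=\frac\kappa4\,\Delta_{21}^2\Delta_{31}\sin^22\theta_{12}\sin^2\delta\,,
\qquad\kappa=\frac{2(1-r)^2}{|Q|+\re Q}\,.
\ee
The angles $\theta_{13}$ and $\theta_{23}$ appear only in $\kappa$,
which tends to one as $r\to0$ at fixed angles.

We take the central values of NuFIT 6.0 with Super-Kamiokande
atmospheric data \cite{nufit}: $s_{12}^2=0.308$, $s_{13}^2=0.02215$,
$s_{23}^2=0.470$, $\Delta_{21}=74.9\meV^2$ and $\Delta_{31}=2513\meV^2$.
All numbers below follow by substituting central values in closed
formulas; errors are not propagated. Equations (\ref{z}) and (\ref{PQ})
give
\be
Q=0.9529+0.0105\cos\delta-0.0008\sin^2\delta+0.1838\,i\sin\delta\,.
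\ee
Since $2\,\re Q\le|Q|+\re Q\le2\,\re Q+(\im Q)^2/(2\,\re Q)$, we have
$0.96<\kappa<1$ for every $\delta$.

Now write the integral in Eq.~(\ref{exact}) as $DL/\Delta_{31}$. With
Eq.~(\ref{DJ}), this is Eq.~(\ref{main}). To bound $L$ we use
$D/(\chi+D)\le\ln(1+D/\chi)\le D/\chi$. Put $\bar x=(x_1+x_2)/2$. For
$\kappa\le1$ and $s\ge0$ we have $D\le\Delta_{21}^2(s+x_3)/4$, and hence
$\chi(s)+D\le(s+\bar x)^2(s+x_3)$. Therefore $L_-\le L\le L_+$, where
\begin{align}
L_+&=\int_0^\infty\frac{\Delta_{31}\,s\,ds}{\chi(s)}
=\frac{x_3}{\Delta_{32}}\ln\frac{x_3}{x_2}
-\frac{x_1}{\Delta_{21}}\ln\frac{x_2}{x_1}\,,\label{Lp}\\
L_-&=\int_0^\infty\frac{\Delta_{31}\,s\,ds}{(s+\bar x)^2(s+x_3)}
=\frac{\Delta_{31}}{x_3-\bar x}
\Big[\frac{x_3}{x_3-\bar x}\ln\frac{x_3}{\bar x}-1\Big]\,.\label{Lm}
\end{align}
Both bounds grow only as $\ln m_3^2$ at large $m_3$. The heaviest
neutrino thus need not be excluded. The effect requires its presence,
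but the terms of order $m_3^4$ and $m_3^2\Delta_{21}$ cancel.

The prefactor $\Delta_{21}^2\sin^22\theta_{12}/32\pi^2$ equals
$15.14\meV^4$. Equations (\ref{Lp}) and (\ref{Lm}) then confine $\rmix$,
in units of $\mathrm{meV}^4$, to the following intervals:
\begin{center}
\begin{tabular}{c|cccc}
\hline
 & $\ m_1=0\ $ & $\ m_1=5\meV\ $ & $\ m_1=10\meV\ $ & $\ m_1=15\meV\ $\\
\hline
$L_-,\ L_+$ & \ 3.319, 3.621\ & 2.841, 2.905 & 2.140, 2.152 & 1.618, 1.620\\
\hline
$\delta=212^\circ$, $\kappa=0.995$ & 14.0--15.4 & 12.0--12.3 & 9.0--9.2 & 6.8--6.9\\
$\delta=225^\circ$, $\kappa=0.991$ & 24.9--27.2 & 21.3--21.9 & 16.0--16.2 & 12.1--12.2\\
$\delta=270^\circ$, $\kappa=0.980$ & 49.2--53.8 & 42.1--43.2 & 31.7--32.0 & 23.9--24.1\\
\hline
\end{tabular}
\end{center}
For $m_1=0$ the observed density is reached at $\delta\simeq225^\circ$.
This lies within the fitted range $\delta=(212^{+26}_{-41})^\circ$,
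although the same fit still allows CP conservation \cite{nufit}. In
general, $\rmix=\rho_\Lambda$ requires $L_+\sin^2\delta>1.66$. The
integral (\ref{Lp}) decreases with $m_1$ at fixed splittings, so this
implies
\be\label{pred}
|\sin\delta|>0.67\,,\qquad m_1<15\meV\,,\qquad\sum_im_i<85\meV\,.
\ee

For inverted ordering $\Delta_{31}<0$, and Eq.~(\ref{PQ}) places $\Phi$
near $\pi$, where the energy is largest. The central values are now
$s_{13}^2=0.02231$, $s_{23}^2=0.550$ and $\Delta_{32}=-2484\meV^2$, with
the same solar parameters \cite{nufit}. They give
$\re Q=1.032+0.019\cos\delta-0.001\sin^2\delta>1$, and thus
$D>2.95\times10^8\meV^6$ for every $\delta$. The arithmetic-geometric
mean inequality gives $\chi(s)+D\le(s+\frac13\sum_ix_i)^3$. With
$\ln(1+D/\chi)\ge D/(\chi+D)$ we obtain
\be
\rmix\ge\frac{3D}{16\pi^2\sum_im_i^2}\,.
\ee
This exceeds $1100\meV^4$ for $m_3=0$. It is compatible with
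$\rho_\Lambda$ only if $\sum_im_i>0.8$~eV, far above the cosmological
limit \cite{Planck}. The equality $\rmix=\rho_\Lambda$ therefore selects
normal ordering.

The matrices $H$ and $H_0$ describe two configurations of a single
theory if the phase is a field, $\Phi=\varphi/f$. Let $H(\Phi)$ be $H_0$
with the $e\mu$ and $\mu e$ entries multiplied by $e^{\pm i\Phi}$. By
Eq.~(\ref{char}) it is positive semidefinite between zero and the
physical phase. On this interval one may take $M=H(\varphi/f)^{1/2}$,
and Eq.~(\ref{exact}) is then the complete potential that the neutrinos
induce for $\varphi$.

The moduli can also be held fixed by a symmetry. Suppose that
$m_1^2m_2^2m_3^2=2(|P|+\re P)$, so that $H(\pi)$ is positive
semidefinite and singular. After a rephasing, its off-diagonal entries
are $-|H_{\alpha\beta}|$. By the Perron--Frobenius theorem its null
vector $v$ is positive, and so
$H_{\alpha\alpha}=\sum_{\beta\ne\alpha}|H_{\alpha\beta}|v_\beta/v_\alpha$.
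Following the factorization of Ref.~\cite{width}, define, for distinct
$\alpha,\beta,\gamma$,
\be
M_{\gamma\gamma}=0\,,\qquad
M_{\alpha\gamma}=\big(|H_{\alpha\beta}|\,v_\beta/v_\alpha\big)^{1/2}\,.
\ee
Then $MM^\dagger=H_0$, and multiplying the single entry $M_{e\tau}$ by
$e^{i\varphi/f}$ gives $H(\varphi/f)$. A constant $\varphi$ can be
removed by rephasings if any one of the six entries is set to zero, so
$\varphi$ is a pseudo-Goldstone boson. At $\delta=270^\circ$ this
example has $m_1\simeq17.4\meV$ and $\rmix\simeq21\meV^4$, which is
$84\%$ of $\rho_\Lambda$.

To summarize, mixed Dirac neutrinos have a cut-off independent vacuum
energy only if there are at least three flavors. For three flavors it is
given by Eq.~(\ref{exact}) and has $w=-1$ with no terms omitted. By
Eq.~(\ref{qsei}), no state sustains a larger source of acceleration.
With the measured splittings, normal ordering and a sizable CP phase it
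has the observed magnitude, whereas the three-generation estimate of
Ref.~\cite{source} is off by five orders. Its identification with the
dark energy can be refuted by inverted ordering, by Majorana neutrinos,
or by a violation of Eq.~(\ref{pred}).

That identification rests on an assumption which we have not derived.
The total vacuum energy, including that of the quarks and of all other
fields, must vanish at the minimum $H_0$. This takes the place of the
normal ordering prescription of Ref.~\cite{source}, and is the usual
assumption of quintessence models \cite{schizon,BHOS}. We do not solve
the cosmological constant problem, and the numerical agreement could be
accidental. If the phase is dynamical, $w=-1$ holds only while it is
frozen, which requires $f|\Phi|$ to exceed the reduced Planck mass. We
know of no symmetry that fixes the moduli in the mass range of
Eq.~(\ref{pred}). Finally, Higgs loops can generate phase-dependent
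terms \cite{BHOS}. At fixed moduli these start at sixth order in the
neutrino Yukawa couplings, through $P$. Their coefficient depends on the
ultraviolet completion and is not computed here.

\end{document}
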